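\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\LARGE Linearized Three-Phonon Collision Operator in the Plane: Sharp Coercivity and Sixth Order Angular Diffusion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} {\small At low temperature $T$, phonons with a convex dispersion law collide in almost collinear triples, and anisotropy relaxes slowly. In three dimensions the classical formal theory describes the relaxation by a fourth order diffusion in the direction of motion. Here the linearized problem is solved in two dimensions, for a class of models that includes the Bose gas with the exact Bogoliubov dispersion law and amplitude. The fourth order term vanishes. The coercivity constant of the angular harmonic $m\geq 2$, relative to the collision frequency, is shown to be comparable to $\min\{m^{6}T^{10},m^{2}T^{6},1\}$, uniformly in $m$ and $T$. On the time scale $T^{-13}$ the solutions converge to those of a sixth order diffusion equation on the circle. The shear viscosity is asymptotic to a constant times $T^{-10}$. Both the diffusion coefficient and this constant are found in closed form.}

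\section{Introduction}

The thermal excitations of a cold superfluid are phonons. If their dispersion law is convex, the leading collisions are the splitting of one phonon into two and the reverse process. These Beliaev and Landau processes are described by a quantum Boltzmann equation. At temperature $T$ the angles between colliding thermal phonons are of order $T$. Each direction therefore quickly acquires a temperature of its own. The much slower exchange between directions determines the time needed to reach equilibrium, as well as the shear viscosity.

In three dimensions this exchange was analyzed formally by Maris \cite{Maris}, Benin \cite{Benin}, and Gurevich and Laikhtman \cite{GL}. Conservation of momentum rules out ordinary angular diffusion, and the leading term is of fourth order. The rigorous results on the linearized equation by Escobedo and Tran \cite{ET} and Escobedo \cite{Es} are also three-dimensional. They concern the collinear approximation, in which different directions do not interact. For two dimensions, isotropic relaxation and isotropic spectra are studied in \cite{DC,GKLN}. Costa, Krstulovic and Nazarenko \cite{CKN} treat isotropic perturbations of stationary acoustic spectra. They point out that the anisotropic case requires higher orders in the dispersion, which destroy the homogeneity on which the available stability theory rests.

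In this work we determine the relaxation of arbitrary anisotropic perturbations of the Bose--Einstein distribution in the plane, without approximating the dispersion law. Thermal phonons collide at a rate of order $T^{3}$. A random walk of the direction would give a relaxation rate $T^{5}$, and a fourth order law would give $T^{7}$. We prove that the rate of the harmonic $m$ is asymptotically
\[
D_{0}\,m^{2}(m^{2}-1)^{2}\,T^{13},
\]
with an explicit constant $D_0$. We also prove matching upper and lower bounds for the quadratic form of the operator, for all harmonics at once. We are not aware of an earlier derivation of these laws.

The slowness comes from a hidden degeneracy. Zakharov and Schulman \cite{ZS} found that the resonances of the Kadomtsev--Petviashvili equation KP-I have infinitely many collision invariants; see also \cite{KKNN}. We use an isotropic version of their parametrization. If $|k|=\sigma^{-1}\sin(\sigma\omega)$, then $k$ is a chord of a circle of radius $1/(2\sigma)$ and $\omega$ is the length of its arc. A splitting divides the arc in two, so the increment along the arc of any function on the circle is a collision invariant. For a suitable $\sigma$, the dispersion laws considered here differ from this one only at fifth order. This yields approximate invariants and the upper bounds. For the lower bounds we eliminate the unknown function along a cycle of three collisions, in the spirit of the closure conditions of web geometry, cf. \cite{BF}, and estimate by how much the cycle fails to close. Further slow modes are excluded by compactness of Hilbert--Schmidt operators, as in Grad's theory \cite{Grad}.

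All results are statements about the three-phonon kinetic equation. For an actual planar superfluid, this equation presupposes that the coupling is weak compared with the dispersion \cite{CSS}, and it neglects collisions of more than three phonons.

Section \ref{S2} introduces the model and reduces the linearized operator to angular harmonics. The results are stated in Section \ref{S3} and proved in Section \ref{S4}. In the appendix the assumptions are verified for two standard models and one integral is evaluated.

\section{Model}\label{S2}

Here we recall the collision operator and its basic properties, and fix the notation.

\subsection{Collision operator}

A phonon has a wave vector $k\in\mathbb{R}^{2}$, with polar angle $\vartheta$, and an energy $\omega=\omega(k)$ determined by $|k|=\kappa(\omega)$. The function $\kappa$ is a smooth, strictly concave bijection of $[0,\infty)$, with $\kappa'>0$ and $\kappa'(0)=1$. Subscripts $1$ and $2$ denote evaluation at $k_{1}$ and $k_{2}$. The occupation number $N=N(t,k)$ satisfies
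\begin{equation}
\partial_{t}N=Q(N)=\int_{(\mathbb{R}^{2})^{2}}\Big(\tfrac12R(k|k_{1},k_{2})-R(k_{1}|k,k_{2})\Big)\,dk_{1}dk_{2}, \label{BE}
\end{equation}
where
\begin{align*}
R(k|k_{1},k_{2})&=W\,\big(N_{1}N_{2}(1+N)-N(1+N_{1})(1+N_{2})\big),\\
W&=A(\omega_{1},\omega_{2})\,\delta(k-k_{1}-k_{2})\,\delta(\omega-\omega_{1}-\omega_{2}).
\end{align*}
The squared amplitude $A$ is positive and symmetric.

For $u,v>0$, the numbers $\kappa(u),\kappa(v),\kappa(u+v)$ are the sides $|k_{1}|,|k_{2}|,|k|$ of a nondegenerate triangle. Let $\alpha(u,v)$ be the angle between $k$ and $k_{1}$. It is acute, and the angle between $k$ and $k_{2}$ is $\alpha(v,u)$. Set
\[
j(u)=\frac{\kappa(u)\kappa'(u)}{u}\in(0,1],\qquad
\rho(u,v)=\frac{A(u,v)\,j(u)j(v)j(u+v)}{|k_{1}\times k_{2}|}.
\]
For fixed $k$, the map $k_{1}\mapsto(|k_{1}|,|k-k_{1}|)$ is two-to-one, with Jacobian $|k_{1}\times k_{2}|/(|k_{1}||k_{2}|)$. Hence
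\begin{equation}
\int WF\,dk\,dk_{1}dk_{2}=\sum_{\pm}\int_{0}^{2\pi}\!\!\int_{0}^{\infty}\!\!\int_{0}^{\infty}uv(u+v)\rho(u,v)\,F\,du\,dv\,d\vartheta . \label{red}
\end{equation}
On the right, $k_{1}$ and $k_{2}$ have energies $u$ and $v$, and polar angles $\vartheta\pm\alpha(u,v)$ and $\vartheta\mp\alpha(v,u)$.

\subsection{Collision invariants and Bose--Einstein distributions}

Whenever the integrals converge absolutely, renaming variables gives
\begin{equation}
\int Q(N)\psi\,dk=\frac12\int R(k|k_{1},k_{2})(\psi-\psi_{1}-\psi_{2})\,dk\,dk_{1}dk_{2}. \label{weak}
\end{equation}
We call $\psi$ a collision invariant if $\psi=\psi_{1}+\psi_{2}$ almost everywhere for the measure in (\ref{red}). The functions $k_{x}$, $k_{y}$ and $\omega$ are examples. Since $\omega$ is an invariant, the Bose--Einstein distribution $n=n_{T}=(e^{\omega/T}-1)^{-1}$ satisfies
\[
n_{1}n_{2}(1+n)=n(1+n_{1})(1+n_{2})
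\]
in every collision, and is a stationary solution.

\subsection{Linearized collision operator}

Write $N=n+n(1+n)\varphi$. Let $\mathfrak{h}$ be the complex space $L^{2}(n(1+n)dk)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. By (\ref{weak}), the linearized equation is $\partial_{t}\varphi+\cL\varphi=0$, where $\cL$ has the quadratic form
\[
\cD(\varphi)=\frac12\int Wn_{1}n_{2}(1+n)\,|\varphi-\varphi_{1}-\varphi_{2}|^{2}\,dk\,dk_{1}dk_{2}.
\]
The collision frequency $\nu(k)$ is defined by the diagonal part of this form,
\[
\|\varphi\|_{\nu}^{2}:=(\nu\varphi,\varphi)=\frac12\int Wn_{1}n_{2}(1+n)\big(|\varphi|^{2}+|\varphi_{1}|^{2}+|\varphi_{2}|^{2}\big)\,dk\,dk_{1}dk_{2}.
\]
Clearly $\cD(\varphi)\leq3\|\varphi\|_{\nu}^{2}$.

We measure energies in units of $T$. For $x,y>0$ and $m\in\mathbb{Z}$, let
\begin{gather*}
G(x)=\frac{x}{2\sinh(x/2)},\qquad M_{T}(x)=j(Tx)\frac{G(x)^{2}}{x},\qquad M_{0}(x)=\frac{G(x)^{2}}{x},\\
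w(x,y)=\rho(Tx,Ty)\,G(x)G(y)G(x+y),\qquad \Phi(x,y)=m\,\alpha(Tx,Ty).
\end{gather*}
For a function $f$ on $(0,\infty)$, define
\begin{align*}
\cC f&=f(x+y)-f(x)\cos\Phi(x,y)-f(y)\cos\Phi(y,x),\\
\cS f&=f(x)\sin\Phi(x,y)-f(y)\sin\Phi(y,x),\\
\Delta_{\pm}f&=\cC f\mp i\cS f=f(x+y)-e^{\pm i\Phi(x,y)}f(x)-e^{\mp i\Phi(y,x)}f(y),
\end{align*}
and, with integration over $(0,\infty)^2$,
\begin{align*}
q_{m}(f)&=\iint w\,\big(|\cC f|^{2}+|\cS f|^{2}\big)=\frac12\sum_{\pm}\iint w\,|\Delta_{\pm}f|^{2},\\
\|f\|_{*}^{2}&=\iint w\,\big(|f(x+y)|^{2}+|f(x)|^{2}+|f(y)|^{2}\big).
\end{align*}
If $\varphi=\sum_{m}f_{m}(\omega/T)e^{im\vartheta}$, then (\ref{red}) and Parseval's identity give
\begin{equation}
\begin{gathered}
\cD(\varphi)=2\pi T^{5}\sum_{m}q_{m}(f_{m}),\qquad \|\varphi\|_{\nu}^{2}=2\pi T^{5}\sum_{m}\|f_{m}\|_{*}^{2},\\
\|\varphi\|^{2}=2\pi T^{2}\sum_{m}\int_{0}^{\infty}M_{T}|f_{m}|^{2}\,dx.
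\end{gathered}\label{par}
\end{equation}

\section{Main Results}\label{S3}

Fix any $T_{*}>0$, and let $0<T\leq T_{*}$. We write $X\lesssim Y$ if $X\leq CY$, and $X\asymp Y$ if both $X\lesssim Y$ and $Y\lesssim X$. Unless otherwise stated, $C$ depends only on $\kappa$, $A$ and $T_{*}$.

Assume that near the origin $\kappa$ is an odd analytic function, with
\begin{equation}
\kappa(u)=u-au^{3}+bu^{5}+\cdots,\qquad a>0,\qquad \chi:=b-\tfrac{3}{10}a^{2}\neq0. \label{A1}
\end{equation}
Assume also that, for some $\gamma_{1}>-2$, $\gamma_{2}\in\mathbb{R}$ and $\rho_{0}>0$,
\begin{equation}
\begin{gathered}
\rho(u,v)\asymp(1+u)^{\gamma_{1}}(1+v)^{\gamma_{1}}(1+u+v)^{\gamma_{2}},\\
\rho(u,v)=\rho_{0}+O\big((u+v)^{2}\big)\quad\text{as }u+v\to0.
\end{gathered}\label{A2}
\end{equation}
The appendix shows that both assumptions hold for the Bose gas, $\omega=|k|\sqrt{1+|k|^{2}}$, where $\chi=4/5$, and for the acoustic model $\omega=|k|+|k|^{3}$, where $\chi=27/10$.

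Put $\sigma=\sqrt{6a}$ and $\mu=\sigma|m|T$. Note that
\begin{equation}
\kappa(u)=\sigma^{-1}\sin(\sigma u)+\chi u^{5}+O(u^{7}). \label{sine}
\end{equation}
Define $E_{0}(x)=x$, $E_{\pm1}(x)=\kappa(Tx)/T$ and $\Lambda_{0}=\Lambda_{\pm1}=0$. For $|m|\geq2$, define
\[
E_{m}(x)=\begin{cases}\mu^{-1}\sin\mu x+\chi m^{2}T^{4}x^{5},&\mu\leq1,\\ \sin\mu x,&\mu>1,\end{cases}
\qquad \Lambda_{m}=\min\{m^{6}T^{10},m^{2}T^{6},1\}.
\]
Let $P_{m}$ be the projection onto $E_{m}(\omega/T)e^{im\vartheta}$ that is orthogonal for $\|\cdot\|_{\nu}$.

\begin{theorem}\label{T1}
Assume (\ref{A1}) and (\ref{A2}). For all $0<T\leq T_{*}$ and all $\varphi$ with $\|\varphi\|_{\nu}<\infty$,
\[
\cD(\varphi)\asymp\Big\|\varphi-\sum_{m\in\mathbb{Z}}P_{m}\varphi\Big\|_{\nu}^{2}+\sum_{m\in\mathbb{Z}}\Lambda_{m}\|P_{m}\varphi\|_{\nu}^{2}.
\]
\end{theorem}

The proof occupies Section \ref{S41}. Thus each harmonic contains at most one slow mode. Its damping is of sixth order in $m$ for $|m|\lesssim T^{-1}$, of second order for $T^{-1}\lesssim|m|\lesssim T^{-3}$, and comparable to the collision frequency beyond that.

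\begin{corollary}\label{C1}
The form $\cD$, with domain $\{\varphi\in\mathfrak{h}:\|\varphi\|_{\nu}<\infty\}$, defines a nonnegative self-adjoint operator $\cL$ on $\mathfrak{h}$, whose kernel is spanned by $k_{x},k_{y},\omega$. With $P=P_{-1}+P_{0}+P_{1}$,
\[
\cD(\varphi)\gtrsim T^{10}\|\varphi-P\varphi\|_{\nu}^{2},
\]
and the exponent $10$ is optimal. If $\varphi\in\mathfrak{h}$ is orthogonal to $\ker\cL$, then
\[
\|e^{-t\cL}\varphi\|\lesssim T^{-5}t^{-1/2}\|\nu^{-1/2}\varphi\|,\qquad t>0.
\]
\end{corollary}

\begin{proof}
By (\ref{par}) and Lemma \ref{Lext} below, $\cD(\varphi)+\|\varphi\|^{2}\asymp\|\varphi\|_{\nu}^{2}+\|\varphi\|^{2}$. So the form is closed, and it is densely defined. The kernel and the lower bound are read off from Theorem \ref{T1}, and $m=2$ shows optimality. Finally, let $\psi=e^{-2t\cL}\varphi$. Then
\[
\|e^{-t\cL}\varphi\|^{2}=(\varphi,\psi-P\psi)\lesssim T^{-5}\|\nu^{-1/2}\varphi\|\,\cD(\psi)^{1/2},
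\]
and $\cD(\psi)\leq t^{-1}\|e^{-t\cL}\varphi\|^{2}$ by the spectral theorem.
\end{proof}

\begin{remark}
By (\ref{wb}) below, $\nu\asymp T^{2}\omega$ for $\omega\leq T$. Hence $\cL$ has no spectral gap in $\mathfrak{h}$, and the weight $\nu$ cannot be omitted.
\end{remark}

We turn to the limit $T\to0$. Let
\begin{equation}
D_{0}=\frac{5\cdot2^{20}\,\pi^{16}}{51051\,\zeta(3)}\;a\chi^{2}\rho_{0}. \label{D0}
\end{equation}

\begin{theorem}\label{T2}
Assume (\ref{A1}) and (\ref{A2}). Let $F\in L^{2}(M_{0}\,dx\,d\vartheta)$ and $\varphi_{T}(t)=e^{-t\cL}F(\omega/T,\vartheta)$. Let $B$ be the $2\pi$-periodic solution of
\[
\partial_{\tau}B=D_{0}\,\partial_{\vartheta}^{2}(\partial_{\vartheta}^{2}+1)^{2}B,\qquad
B(0,\vartheta)=\frac{1}{6\zeta(3)}\int_{0}^{\infty}F(x,\vartheta)G(x)^{2}\,dx.
\]
Then, uniformly for $\tau$ in compact subsets of $(0,\infty)$,
\[
\lim_{T\to0}\frac1T\Big\|\varphi_{T}\big(T^{-13}\tau\big)-\frac{\omega}{T}B(\tau,\vartheta)\Big\|=0.
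\]
\end{theorem}

The factor $1/T$ compensates for the scaling in (\ref{par}). The function $B$ is the relative deviation of the temperature of the phonons moving in the direction $\vartheta$.

Let $\Sigma=k_{x}\partial_{k_{y}}\omega$ be the shear stress carried by a phonon. The Chapman--Enskog viscosity $(\Sigma,\cL^{-1}\Sigma)/(4\pi^{2}T)$ is defined by
\[
\eta(T)=\frac{1}{4\pi^{2}T}\sup\big\{2(\Sigma,\varphi)-\cD(\varphi):\ \varphi\text{ real},\ \|\varphi\|_{\nu}<\infty\big\}.
\]

\begin{theorem}\label{T3}
Assume (\ref{A1}) and (\ref{A2}). As $T\to0$,
\[
\eta(T)=\frac{\zeta(3)}{96\pi D_{0}}\,T^{-10}\big(1+O(T^{2})\big).
\]
\end{theorem}

The same time scale limits the relaxation of large anisotropies. The following statement is conditional: the existence of the solution and its bounds are assumed.

\begin{proposition}\label{P1}
Assume (\ref{A1}) and (\ref{A2}). Let $K\geq1$ and $m\in\mathbb{Z}$. Let $N$ solve (\ref{BE}) on $[0,t]$, in time-integrated form for almost every $k$, with $n_{T/K}\leq N\leq n_{KT}$. Then, with a constant depending also on $K$ and $m$,
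\[
T^{-3}\Big|\int\big(N(t,k)-N(0,k)\big)\,\omega\,e^{im\vartheta}\,dk\Big|\lesssim T^{2}+(T^{13}t)^{1/2}.
\]
\end{proposition}

Here $T^3$ is the order of the total energy. Theorems \ref{T2} and \ref{T3} and Proposition \ref{P1} are proved in Section \ref{S42}.

\section{Coercivity and Low Temperature Asymptotics}\label{S4}

Since $q_{-m}=q_{m}$, we take $m\geq0$. We use the notation
\begin{gather*}
I=[1,2],\qquad \varepsilon=5\chi/\sigma^{2},\qquad \beta=\mu T^{2},\qquad Z(x,y)=x^{2}+xy+y^{2},\\
\Pi(x,y)=xy(x+y)(x-y)(2x+y)(x+2y).
\end{gather*}
Note that $(x+y)^{5}-x^{5}-y^{5}=5xy(x+y)Z$. For $m\geq2$,
\begin{equation}
\Lambda_{m}\asymp\mu^{6}T^{4}\ \text{ if }\mu\leq1,\qquad \Lambda_{m}\asymp\min\{\beta^{2},1\}\ \text{ if }\mu>1. \label{Lam}
\end{equation}

\subsection{Coercivity}\label{S41}

We prove Theorem \ref{T1} through five lemmas.

\subsubsection{Collision angles and weights}

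\begin{lemma}\label{Lang}
We have $\sin\alpha(u,v)=h(u,v)\kappa(v)$, with $h$ symmetric. Near the origin $h$ extends to an even analytic function with $h(0,0)=\sigma$, and $\alpha$ to an odd analytic function. There is a homogeneous quartic polynomial $r_{4}$ such that, for all $u,v>0$,
\begin{equation}
\alpha(u,v)=\sigma v\big(1-\varepsilon Z(u,v)+r_{4}(u,v)\big)+O\big((u+v)^{7}\big). \label{ang}
\end{equation}
\end{lemma}

\begin{proof}
The law of sines gives the first statement, with $h=|k_{1}\times k_{2}|/(|k||k_{1}||k_{2}|)$. By Heron's formula, $4|k_{1}\times k_{2}|^{2}$ is the product of
\begin{align*}
\kappa(u)+\kappa(v)-\kappa(u+v)&=uv(u+v)\,(3a-5bZ+\cdots),\\
\kappa(u+v)+\kappa(u)+\kappa(v)&=(u+v)\,\big(2-a(2u^{2}+uv+2v^{2})+\cdots\big),\\
\kappa(u+v)+\kappa(u)-\kappa(v)&=u\,\big(2-a(2u^{2}+3uv+3v^{2})+\cdots\big),\\
\kappa(u+v)-\kappa(u)+\kappa(v)&=v\,\big(2-a(3u^{2}+3uv+2v^{2})+\cdots\big).
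\end{align*}
Since $\kappa$ is odd, each left side vanishes on the zero lines of the factor taken out. So the dots stand for even analytic functions vanishing to fourth order. Also $(|k||k_{1}||k_{2}|)^{2}=(uv(u+v))^{2}(1-4aZ+\cdots)$. Therefore
\[
h^{2}=(6a-10bZ)\big(1-\tfrac72aZ\big)(1+4aZ)+\cdots=\sigma^{2}-10\chi Z+\cdots,
\]
and $h=\sigma(1-\varepsilon Z+\cdots)$. In $\alpha=\arcsin(h\kappa(v))$ the terms $-\sigma av^{3}$ and $\sigma^{3}v^{3}/6$ cancel. This proves (\ref{ang}) near the origin. Away from the origin it holds because $\alpha$ is bounded.
\end{proof}

We have $\|f\|_{*}^{2}=\int(w^{B}+2w^{L})|f|^{2}dx$, where
\[
w^{B}(x)=\int_{0}^{x}w(y,x-y)\,dy,\qquad w^{L}(x)=\int_{0}^{\infty}w(x,y)\,dy.
\]
Use (\ref{A2}), $G(x)\asymp(1+x)e^{-x/2}$, and $1+Tx\leq1+T(x+y)\leq(1+Tx)(1+T_{*}y)$. These give
\begin{equation}
\begin{aligned}
w^{L}(x)&\asymp(1+x)^{2}e^{-x}(1+Tx)^{\gamma_{1}+\gamma_{2}}&&\text{for }x>0,\\
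w^{B}(x)&\gtrsim x^{4}e^{-x}(1+Tx)^{2\gamma_{1}+\gamma_{2}}&&\text{for }x\geq1,
\end{aligned}\label{wb}
\end{equation}
where the second bound comes from $x/3<y<2x/3$. On any fixed bounded set, $w\asymp1$, $w^{L}\asymp1$ and $w^{B}\lesssim1$. All polynomial moments of $w$ are bounded uniformly in $T$. The Cauchy--Schwarz inequality and (\ref{wb}) also give
\begin{equation}
\int_{0}^{\infty}(1+x)^{4}G^{2}|f|\,dx\lesssim\|f\|_{*}. \label{dual}
\end{equation}

\begin{lemma}\label{Lext}
Let $0<r_{0}\leq r\leq1$ and $\|f\|_{*}<\infty$. For every $m$, with a constant depending also on $r_{0}$,
\[
\|f\|_{*}^{2}\lesssim q_{m}(f)+\int_{r}^{2r}|f|^{2}dx.
\]
\end{lemma}

\begin{proof}
Each of $|f(x)|$, $|f(y)|$, $|f(x+y)|$ is at most the sum of the other two and $\min_{\pm}|\Delta_{\pm}f|$. In particular,
\[
\int w^{B}|f|^{2}\leq3q_{m}(f)+6\int w^{L}|f|^{2}.
\]
By (\ref{wb}) and $\gamma_{1}>-2$, there is an $R$, independent of $T$, such that $12w^{L}\leq w^{B}$ on $[R,\infty)$. Absorbing this part of the last integral, we get
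\[
\|f\|_{*}^{2}\lesssim q_{m}(f)+\int_{0}^{R}|f|^{2}.
\]
Next, square the bound for $|f(x)|$ and integrate over $0<x<r/2$, $r<y<3r/2$. This gives $\int_{0}^{r/2}|f|^{2}\lesssim q_{m}(f)+\int_{r}^{2r}|f|^{2}$. For $r_{0}/2\leq t\leq R$, square the bound for $|f(x+y)|$ and integrate over $t/2<x<t$, $t<x+y<3t/2$. This gives $\int_{0}^{3t/2}|f|^{2}\lesssim q_{m}(f)+\int_{0}^{t}|f|^{2}$. A bounded number of such steps reaches $R$.
\end{proof}

\subsubsection{Approximate collision invariants}

From now on, $O(X)$ denotes a function bounded by $CX(1+x+y)^{C}$, with $C$ independent of $m$ and $T$ unless $m$ has been fixed. For all $m$ and $T$,
\begin{equation}
\|E_{m}\|_{*}\asymp\|E_{m}\|_{L^{2}(I)}\asymp1. \label{En}
\end{equation}
Indeed, $E_m=O(1)$. The lower bound is clear if $m\leq1$ or $\mu>1$. In the remaining case it follows by compactness, since $\mu^{-1}\sin\mu x$ and $x^{5}$ are linearly independent on $I$ for every $\mu\in[0,1]$.

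\begin{lemma}\label{Lup}
For all $m$ and $T$, $q_{m}(E_{m})\lesssim\Lambda_{m}$. If $m\geq2$ and $\mu\leq1$, then
\begin{equation}
\cC E_{m}=O(\mu^{4}T^{2}),\qquad \cS E_{m}=-\frac{\sigma\chi}{3}m(m^{2}-1)T^{5}\,\Pi+O(\mu^{5}T^{2}). \label{def}
\end{equation}
\end{lemma}

\begin{proof}
For $m=0,1$, conservation of energy and momentum gives $\cC E_{m}=\cS E_{m}=0$. In general, write $\Phi(x,y)=\mu y-\Psi(x,y)$. By (\ref{ang}),
\begin{equation}
\Psi=\mu y\big(\varepsilon T^{2}Z-T^{4}r_{4}\big)+O(\mu T^{6})=O(\beta). \label{Psi}
\end{equation}
We have the identity
\begin{equation}
\sin\mu(x+y)=e^{\pm i\mu y}\sin\mu x+e^{\mp i\mu x}\sin\mu y. \label{add}
\end{equation}
For $m\geq2$ and $\mu>1$ it shows that $\Delta_{\pm}E_{m}=O(\min\{\beta,1\})$, which is the claim.

Now let $m\geq1$ and $\mu\leq1$, so that $T\lesssim\mu$. Put
\[
f_{0}=\mu^{-1}\sin\mu x=x+O(\mu^{2}),\qquad f_{1}=\chi m^{2}T^{4}x^{5}=\tfrac{\varepsilon}{5}\mu^{2}T^{2}x^{5}.
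\]
By (\ref{Psi}), $\cos\Phi=\cos\mu y+\varepsilon\mu^{2}T^{2}y^{2}Z+O(\mu^{4}T^{2})$. With (\ref{add}) this gives
\begin{align*}
\cC f_{0}&=-\varepsilon\mu^{2}T^{2}xy(x+y)Z+O(\mu^{4}T^{2}),\\
\cC f_{1}&=\varepsilon\mu^{2}T^{2}xy(x+y)Z+O(\mu^{4}T^{2}),
\end{align*}
and the first part of (\ref{def}) follows.

Next, $\sin\Phi=\sin\mu y-\Psi\cos\mu y+O(\mu^{3}T^{4})$, and
\[
yf_{0}(x)\cos\mu y-xf_{0}(y)\cos\mu x=\tfrac13\mu^{2}xy(x^{2}-y^{2})+O(\mu^{4}).
\]
With $r_{6}=xy\,(r_{4}(x,y)-r_{4}(y,x))$, we obtain
\begin{align*}
\cS f_{0}&=-\tfrac{\varepsilon}{3}\mu^{3}T^{2}xy(x^{2}-y^{2})Z+\mu T^{4}r_{6}+O(\mu^{5}T^{2}),\\
\cS f_{1}&=\tfrac{\varepsilon}{5}\mu^{3}T^{2}xy(x^{4}-y^{4})+O(\mu^{5}T^{2}).
\end{align*}
Since $5Z-3(x^{2}+y^{2})=(2x+y)(x+2y)$, their sum is
\[
\cS(f_{0}+f_{1})=\sigma T^{5}\Big(-\frac{\chi}{3}m^{3}\Pi+m\,r_{6}\Big)+O(\mu^{5}T^{2}).
\]
The polynomial $r_{6}$ is independent of $m$ and $T$, so it can be found by taking $m=1$ and $T\to0$. Then $f_{0}+f_{1}=E_{1}+O(T^{6})$ by (\ref{sine}), and $\cS E_{1}=0$. Hence $r_{6}=\chi\Pi/3$, which proves (\ref{def}). In particular $q_{m}(E_{m})\lesssim\mu^{6}T^{4}$, and (\ref{Lam}) completes the proof.
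\end{proof}

\subsubsection{Cycles of three collisions}

The next lemma shows that no other function does better than $E_m$.

\begin{lemma}\label{Llow}
For all $m$ and $T$, and all $f$ with $\|f\|_*<\infty$, we have $q_{m}(f)\gtrsim\Lambda_{m}\|f\|_{*}^{2}$.
\end{lemma}

\begin{proof}
Let $m\geq2$. It suffices to find $T_{0}>0$ such that
\begin{equation}
\iint_{I^{2}}|\cS f|^{2}\,dx\,dy\gtrsim\Lambda_{m}\int_{I}|f|^{2}dx\qquad\text{for }T\leq T_{0}. \label{loc}
\end{equation}
Indeed, Lemma \ref{Lext} then gives the result for $T\leq T_{0}$. If $T>T_{0}$, put $r=T_{0}/T$ and apply (\ref{loc}) at temperature $T_{0}$ to $f(r\,\cdot)$. This gives $\int_{r}^{2r}|f|^{2}\lesssim q_{m}(f)$, and Lemma \ref{Lext} applies again.

For $x,y,z\in I$, let $s_{xy}=\sin\Phi(x,y)$ and
\[
H(x,y,z)=s_{xy}s_{yz}s_{zx}-s_{zy}s_{xz}s_{yx}.
\]
Expanding the right side verifies the identity
\[
f(x)H=s_{yz}s_{zx}\,\cS f(x,y)+s_{yx}s_{zx}\,\cS f(y,z)+s_{yx}s_{zy}\,\cS f(z,x).
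\]
Square it and integrate over $I^{3}$. Since $|s_{xy}|\lesssim\min\{\mu,1\}$, the bound (\ref{loc}) will follow from
\begin{equation}
\inf_{x\in I}\iint_{I^{2}}H^{2}\,dy\,dz\gtrsim\min\{\mu,1\}^{4}\Lambda_{m}. \label{hol}
\end{equation}

Define $p$ by $\alpha(Tx,Ty)=\sigma T(y-T^{2}p(x,y))$, so that $\Phi=\mu y-\beta p$. By Lemma \ref{Lang}, $p=\varepsilon yZ+O(T^{2})$ in $C^{1}(I^{2})$ for small $T$. Consequently,
\begin{equation}
p(x,y)-p(z,y)=\varepsilon\,y(x-z)(x+y+z)+O(T^{2})\quad\text{in }C^{1}(I^{3}). \label{pd}
\end{equation}
We prove (\ref{hol}) in three ranges, which together cover all cases. The small constants $\mu_{0}$, $\beta_{0}$ and $T_{0}$ are chosen in this order.

\medskip
\textbf{I. The range $\mu\leq\mu_{0}$.} Here $T\lesssim\mu$. Let $L(t)=\log\big(\sin mt/(m\sin t)\big)$. For small $mt>0$,
\[
L'(t)=m\cot mt-\cot t=-\tfrac13(m^{2}-1)\,t\,\big(1+O(m^{2}t^{2})\big).
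\]
By Lemma \ref{Lang}, $s_{xy}=m\,h(Tx,Ty)\,\kappa(Ty)\exp L(\alpha(Tx,Ty))$. The factors $m$, $h$ and $\kappa$ cancel in the quotient of the two products in $H$. By the mean value theorem and (\ref{pd}),
\begin{align*}
\log\frac{s_{xy}s_{yz}s_{zx}}{s_{zy}s_{xz}s_{yx}}
&=\sum_{\mathrm{cyc}}\Big(L(\alpha(Tx,Ty))-L(\alpha(Tz,Ty))\Big)\\
&=\frac{\sigma^{2}}{3}(m^{2}-1)T^{4}\Big(\varepsilon(x+y+z)\sum_{\mathrm{cyc}}y^{2}(x-z)+O(\mu^{2})\Big).
\end{align*}
The last sum equals $(y-x)(z-x)(z-y)$. Its norm in $L^{2}(I^{2},dy\,dz)$ is bounded below uniformly in $x\in I$. Both products in $H$ are positive and comparable to $\mu^{3}$, so $|H|$ is comparable to $\mu^3$ times the modulus of the logarithm. Since $\varepsilon\neq0$, a small $\mu_{0}$ gives
\[
\iint_{I^{2}}H^{2}\,dy\,dz\gtrsim\mu^{6}m^{4}T^{8}\asymp\mu^{10}T^{4}.
\]
This is (\ref{hol}).

\medskip
\textbf{II. The range $\mu\geq\mu_{0}$, $\beta\leq\beta_{0}$.} Now $s_{xy}=\sin\mu y-\beta p(x,y)\cos\mu y+O(\beta^{2})$. By (\ref{pd}),
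\[
H=-\varepsilon\beta(x+y+z)\sum_{\mathrm{cyc}}y(x-z)\cos\mu y\,\sin\mu z\,\sin\mu x+O(\beta^{2}+\beta T^{2}).
\]
The sum equals $\det(V(x),V(y),V(z))$, where
\[
V(t)=(\sin\mu t,\ t\sin\mu t,\ t\cos\mu t)^{\top}.
\]
The Gram matrix $\int_{I}VV^{\top}dt$ is continuous in $\mu$ and positive definite for each $\mu>0$. As $\mu\to\infty$, it tends to the positive definite matrix
\[
\frac12\int_{I}\begin{pmatrix}1&t&0\\t&t^{2}&0\\0&0&t^{2}\end{pmatrix}dt.
\]
Its eigenvalues are therefore at least some $c>0$ for all $\mu\geq\mu_{0}$. Since $|V(x)|\geq1$,
\[
\iint_{I^{2}}\det(V(x),V(y),V(z))^{2}\,dy\,dz\geq c\int_{I}|V(x)\times V(y)|^{2}dy\geq2c^{2}.
\]
For small $\beta_{0}$ and $T_{0}$ we conclude that $\iint H^{2}\gtrsim\beta^{2}\gtrsim\Lambda_{m}$.

\medskip
\textbf{III. The range $\beta\geq\beta_{0}$.} Fix $x$. Expand $s_{xy},s_{yz},s_{zy},s_{xz}$ in exponentials to get $H=\sum_{l,l'=\pm1}e^{i\mu(ly+l'z)}H_{ll'}$, with
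\[
H_{ll'}=-\frac{ll'}{4}\Big(s_{zx}\,e^{-i\beta(lp(x,y)+l'p(y,z))}-s_{yx}\,e^{-i\beta(lp(z,y)+l'p(x,z))}\Big).
\]
The functions $H_{ll'}$ are bounded. Their derivatives in $y$ and $z$ are $O(\beta)$, because $s_{zx}=\sin(\mu x-\beta p(z,x))$. After one integration by parts, each cross term in $\iint H^{2}$ is $O((1+\beta)/\mu)=O(T^{2})$. Moreover, as $s_{zx}$ and $s_{yx}$ are real,
\[
4|H_{11}|\geq|s_{zx}|\,|\sin\beta Y|,\qquad Y=p(x,y)+p(y,z)-p(z,y)-p(x,z).
\]
Hence
\begin{equation}
\iint_{I^{2}}H^{2}\,dy\,dz\geq\frac1{16}\int_{I}s_{zx}^{2}\int_{I}\sin^{2}(\beta Y)\,dy\,dz-CT^{2}. \label{osc}
\end{equation}
By (\ref{pd}), $Y=\varepsilon x(y-z)(x+y+z)+O(T^{2})$ in $C^{1}$. Thus
\[
\partial_{y}Y=\varepsilon x(x+2y)+O(T^{2}),\qquad \partial_{z}p(z,x)=\varepsilon x(x+2z)+O(T^{2}).
\]
If $\theta\in C^{1}(I)$ and $|\theta'|\asymp\beta\geq\beta_{0}$, then $\int_{I}\sin^{2}\theta\gtrsim1$. To see this, take $\theta$ as the variable, and note that the integral of $\sin^{2}$ over an interval of length $\ell$ is at least $(\ell-|\sin\ell|)/2$. Apply this in (\ref{osc}), first in $y$ and then in $z$. For small $T_{0}$ we get $\iint H^{2}\gtrsim1\geq\Lambda_{m}$.
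\end{proof}

\subsubsection{Compactness}

\begin{lemma}\label{Lgap}
For all $m$ and $T$, if $\|g\|_*<\infty$ and $\int_{I}gE_{m}\,dx=0$, then $q_{m}(g)\gtrsim\|g\|_{*}^{2}$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $(m_{l},T_{l},g_{l})$ satisfying the orthogonality condition, with $\|g_{l}\|_{*}=1$ and $q_{m_{l}}(g_{l})\to0$. By Lemma \ref{Lext},
\begin{equation}
\liminf\|g_{l}\|_{L^{2}(I)}>0. \label{nz}
\end{equation}
By Lemma \ref{Llow}, $\Lambda_{m_{l}}\to0$. Pass to a subsequence along which $T_{l}$ converges, $\mu_{l}\to\mu_{\infty}\in[0,\infty]$, and $m_{l}$ is either always $0$, always $1$, or always at least $2$. In the last case $\Lambda_{m_l}\to0$ forces $T_{l}\to0$ and $\beta_{l}\to0$. Then $\Phi_{l}-\mu_{l}y\to0$ uniformly on bounded sets, by (\ref{Psi}).

Suppose that $\mu_{\infty}=\infty$. Then $E_{m_{l}}=\sin\mu_{l}x$ for large $l$, and orthogonality gives
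\[
2\|g_{l}\|_{L^{2}(I)}^{2}\|E_{m_{l}}\|_{L^{2}(I)}^{2}=\iint_{I^{2}}|g_{l}(x)\sin\mu_{l}y-g_{l}(y)\sin\mu_{l}x|^{2}\lesssim q_{m_{l}}(g_{l})+\beta_{l}^{2}.
\]
This contradicts (\ref{En}) and (\ref{nz}).

Suppose that $\mu_{\infty}<\infty$. Then $\Phi_{l}$ has a pointwise limit $\Phi_{\infty}$, and $E_{m_{l}}$ converges uniformly on $I$ to some $E_{\infty}\neq0$. We may assume that $g_{l}\to g$ weakly in $L^{2}(0,R)$ for every $R$. Solve the definition of $\Delta_{+}g_{l}$ for $g_{l}(x)$, and average over $0<y<1$. This shows that $g_{l}-K_{l}g_{l}\to0$ in $L^{2}(0,R)$, where
\[
K_{l}f(x)=\int_{0}^{1}e^{-i\Phi_{l}(x,y)}\Big(f(x+y)-e^{-i\Phi_{l}(y,x)}f(y)\Big)dy.
\]
The operators $K_{l}:L^{2}(0,R+1)\to L^{2}(0,R)$ have uniformly bounded kernels that converge pointwise. So they converge in Hilbert--Schmidt norm to a compact operator $K_\infty$. Hence $g_{l}\to g$ strongly in $L^{2}(0,R)$. It follows that $g\neq0$ in $L^2(I)$, that $\int_{I}gE_{\infty}=0$, and that $\cC g=\cS g=0$ almost everywhere for the phase $\Phi_{\infty}$. There are three possibilities.

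If $\mu_{\infty}=0$, then $\Phi_{\infty}=0$ and $E_{\infty}=x$. The function $g=K_\infty g$ is continuous and additive, hence linear.

If $\mu_{\infty}>0$ and $m_{l}\geq2$, then $\cS g=0$ reads $g(x)\sin\mu_{\infty}y=g(y)\sin\mu_{\infty}x$.

If $\mu_{\infty}>0$ and $m_{l}=1$, then $T_{l}\to T>0$. By Lemma \ref{Lang}, $\cS g=0$ reads $g(x)\kappa(Ty)=g(y)\kappa(Tx)$.

In each case $g$ is a multiple of $E_{\infty}$ on $I$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Write $f=cE_{m}+g$, with $g$ orthogonal to $E_{m}$ for $\|\cdot\|_{*}$. By (\ref{par}) and (\ref{En}), the theorem is equivalent to
\begin{equation}
q_{m}(f)\asymp\|g\|_{*}^{2}+\Lambda_{m}|c|^{2}. \label{main}
\end{equation}
The upper bound follows from $q_{m}(g)\leq3\|g\|_{*}^{2}$ and Lemma \ref{Lup}. Lemma \ref{Llow} gives $\Lambda_{m}|c|^{2}\lesssim q_{m}(f)$. Now write $f=\tilde cE_{m}+\tilde g$, with $\int_{I}\tilde gE_{m}=0$. Then $|\tilde c|\lesssim\|f\|_{*}$. Lemmas \ref{Lgap}, \ref{Lup} and \ref{Llow}, in this order, give
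\[
\|g\|_{*}^{2}\leq\|\tilde g\|_{*}^{2}\lesssim q_{m}(\tilde g)\lesssim q_{m}(f)+\Lambda_{m}\|f\|_{*}^{2}\lesssim q_{m}(f),
\]
which completes the proof of (\ref{main}).
\end{proof}

\subsection{Low temperature asymptotics}\label{S42}

In this section $m$ is fixed, and constants may depend on $m$. Put $\lambda_{m}=D_{0}m^{2}(m^{2}-1)^{2}$. For small $T$ we have $E_{m}=x+O(T^{2})$ and $|E_{m}|\lesssim x+x^{5}$. Also $\int_{0}^{\infty}xG^{2}dx=6\zeta(3)$. The appendix shows that
\begin{equation}
J:=\int_{0}^{\infty}\!\!\int_{0}^{\infty}G(x)G(y)G(x+y)\,\Pi^{2}\,dx\,dy=\frac{15\cdot2^{20}\pi^{16}}{17017}. \label{J}
\end{equation}
Thus (\ref{D0}) says that $D_{0}=a\chi^{2}\rho_{0}J/(9\zeta(3))$. By (\ref{A2}), $\rho(Tx,Ty)=\rho_{0}+O(T^{2})$. So (\ref{def}) yields
\begin{equation}
q_{m}(E_{m})=T^{10}\big(6\zeta(3)\lambda_{m}+O(T^{2})\big). \label{qE}
\end{equation}
Furthermore, $\cC E_{m}=O(T^{6})$ and $\cS E_{m}=O(T^{5})$, while $|\cS g|\leq O(T)(|g(x)|+|g(y)|)$ for every $g$. The sesquilinear form associated with $q_m$ therefore satisfies
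\begin{equation}
|q_{m}(g,E_{m})|\lesssim T^{6}\|g\|_{*}. \label{cross}
\end{equation}
This is one power of $T$ better than the Cauchy--Schwarz inequality gives.

\subsubsection{Angular diffusion}

\begin{proof}[Proof of Theorem \ref{T2}]
On the harmonic $m$, the operator $T^{-13}\cL$ has the form $T^{-10}q_{m}$ in $L^{2}(M_{T}dx)$, by (\ref{par}). Denote the inner product of this space by $\langle\cdot,\cdot\rangle_{T}$. Multiplication by $M_{T}^{1/2}$ carries $(1+T^{-13}\cL)^{-1}$ to an operator $R_{T}$ on $L^{2}(0,\infty)$, with $0\leq R_{T}\leq1$. We claim that, strongly,
\begin{equation}
R_{T}\to(1+\lambda_{m})^{-1}\mathcal{P}, \label{res}
\end{equation}
where $\mathcal{P}$ is the orthogonal projection onto $xM_{0}^{1/2}$.

Let $\xi\in L^{2}(0,\infty)$ have norm one, and write $R_{T}\xi=M_{T}^{1/2}f$. For all $\psi$ in the form domain,
\begin{equation}
\langle f,\psi\rangle_{T}+T^{-10}q_{m}(f,\psi)=\int\xi M_{T}^{1/2}\overline{\psi}\,dx. \label{var}
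\end{equation}
The choice $\psi=f$ gives $\langle f,f\rangle_{T}\leq1$ and $q_{m}(f)\leq T^{10}$. Write $f=cE_{m}+g$ as in (\ref{main}). Then $\|g\|_{*}\lesssim T^{5}$. Restriction to $I$ shows that $c$ is bounded, and hence so is $\langle g,g\rangle_{T}$. By (\ref{dual}) and (\ref{cross}),
\[
|\langle g,E_{m}\rangle_{T}|+T^{-10}|q_{m}(g,E_{m})|\lesssim T.
\]
Take $\psi=E_{m}$ in (\ref{var}). By (\ref{qE}) and dominated convergence,
\[
c\to\frac{1}{6\zeta(3)(1+\lambda_{m})}\int\xi\,xM_{0}^{1/2}dx.
\]
The functions $M_{T}^{1/2}g$ are bounded in $L^{2}$, and they tend to zero in $L^2$ on compact subsets of $(0,\infty)$. So they tend to zero weakly. The choice $\psi=g$ then gives
\[
\langle g,g\rangle_{T}\leq\Big|\int\xi M_{T}^{1/2}\overline{g}\,dx\Big|+CT\to0.
\]
This proves (\ref{res}).

The semigroup at time $T^{-13}\tau$ corresponds to $U_{\tau}(R_{T})$, where $U_{\tau}(r)=e^{\tau-\tau/r}$ and $U_{\tau}(0)=0$. The map $\tau\mapsto U_{\tau}$ is continuous from $(0,\infty)$ to $C[0,1]$. By (\ref{res}) and polynomial approximation, $U_{\tau}(R_{T})\to e^{-\lambda_{m}\tau}\mathcal{P}$ strongly, locally uniformly in $\tau>0$. All these operators are contractions, so the convergence passes to the direct sum over $m$.

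Finally, $M_{T}^{1/2}F\to M_{0}^{1/2}F$ and $xM_{T}^{1/2}\to xM_{0}^{1/2}$ in $L^{2}$, since $M_T\leq M_0$. The symbol of $D_{0}\partial_{\vartheta}^{2}(\partial_{\vartheta}^{2}+1)^{2}$ is $-\lambda_{m}$, and the theorem follows.
\end{proof}

\subsubsection{Viscosity}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $\Sigma=\kappa(\omega)\sin2\vartheta/(2\kappa'(\omega))$. By (\ref{par}), it is enough to consider $\varphi=f(\omega/T)\sin2\vartheta$ with $f$ real. Then
\[
\cD(\varphi)=\pi T^{5}q_{2}(f),\qquad(\Sigma,\varphi)=\frac{\pi}{2}T^{3}\ell(f),\qquad
\ell(f)=\int_{0}^{\infty}\frac{\kappa(Tx)^{2}}{(Tx)^{2}}G^{2}f\,dx.
\]
Optimizing over multiples of $f$ gives $16\pi\eta=\sup_{f\neq0}\ell(f)^{2}/q_{2}(f)$.

Write $f=cE_{2}+g$ as in (\ref{main}). Then $q_2(g)\gtrsim\|g\|_*^2$. By (\ref{cross}) and Young's inequality,
\[
q_{2}(f)\geq c^{2}\big(q_{2}(E_{2})-CT^{12}\big)+C^{-1}\|g\|_{*}^{2}.
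\]
Also $|\ell(g)|\lesssim\|g\|_{*}$, by (\ref{dual}). For small $T$, the choice $f=E_2$ and the Cauchy--Schwarz inequality give
\[
\frac{\ell(E_{2})^{2}}{q_{2}(E_{2})}\leq16\pi\eta\leq\frac{\ell(E_{2})^{2}}{q_{2}(E_{2})-CT^{12}}+C.
\]
It remains to insert $\ell(E_{2})=6\zeta(3)+O(T^{2})$, (\ref{qE}), and $\lambda_{2}=36D_{0}$.
\end{proof}

\subsubsection{Large anisotropies}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $X_{+}=N_{1}N_{2}(1+N)$ and $X_{-}=N(1+N_{1})(1+N_{2})$. Both are bounded by their common value for $N=n_{KT}$. By (\ref{red}), the integral of $W(X_{+}+X_{-})$ against any fixed polynomial in $\omega/T$ is at most $CT^{5}$. Since $|\log(N/(1+N))|\leq K\omega/T$, this justifies the uses of (\ref{weak}) below.

The entropy $\int((1+N)\log(1+N)-N\log N)\,dk$ lies between $0$ and $CT^{2}$. Computing its increase by (\ref{weak}), we get
\[
\int_{0}^{t}\!\!\int W(X_{+}-X_{-})\log(X_{+}/X_{-})\lesssim T^{2}.
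\]
Let $\psi=E_{m}(\omega/T)e^{im\vartheta}$. Then $\psi-\psi_{1}-\psi_{2}=O(T^{5})$, by Lemma \ref{Lup} for small $T$ and trivially otherwise. Use (\ref{weak}), the Cauchy--Schwarz inequality, and
\[
(X_{+}-X_{-})^{2}\leq(X_{+}+X_{-})(X_{+}-X_{-})\log(X_{+}/X_{-}).
\]
They give
\[
\Big|\int(N(t)-N(0))\psi\,dk\Big|\lesssim(T^{2})^{1/2}(tT^{15})^{1/2}=T^{2}(T^{13}t)^{1/2}.
\]
Since $E_m=x+O(T^2)$, replacing $E_{m}(\omega/T)$ by $\omega/T$ changes the left side by at most $CT^{4}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} A. M. Balk and E. V. Ferapontov, Invariants of wave systems and web geometry, in \emph{Nonlinear Waves and Weak Turbulence}, Amer. Math. Soc. Transl. Ser. 2, vol. 182, 1998.

\bibitem{Benin} D. Benin, Phonon viscosity and wide-angle phonon scattering in superfluid helium, Phys. Rev. B 11 (1975), 145.

\bibitem{CSS} Y. Castin, A. Serafin and A. Sinatra, Phonon damping in a 2D superfluid: insufficiency of Fermi's golden rule at low temperature, arXiv:2307.12705.

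\bibitem{CKN} G. Costa, G. Krstulovic and S. Nazarenko, Stability of stationary solutions in acoustic wave turbulence, arXiv:2508.09799.

\bibitem{DC} C. Duval and N. Cherroret, Quantum kinetics of quenched two-dimensional Bose superfluids, arXiv:2302.10737.

\bibitem{Es} M. Escobedo, On the linearized system of equations for the condensate-normal fluid interaction at very low temperature, arXiv:2112.13788.

\bibitem{ET} M. Escobedo and M.-B. Tran, Convergence to equilibrium of a linearized quantum Boltzmann equation for bosons at very low temperature, Kinet. Relat. Models 8 (2015), 493; arXiv:1412.0978.

\bibitem{Gi} S. Giorgini, Damping in dilute Bose gases: a mean-field approach, Phys. Rev. A 57 (1998), 2949.

\bibitem{Grad} H. Grad, Asymptotic theory of the Boltzmann equation II, in \emph{Rarefied Gas Dynamics}, vol. 1, Academic Press, 1963, 26--59.

\bibitem{GKLN} A. Griffin, G. Krstulovic, V. S. L'vov and S. Nazarenko, Energy spectrum of two-dimensional acoustic turbulence, Phys. Rev. Lett. 128 (2022), 224501.

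\bibitem{GL} V. L. Gurevich and B. D. Laikhtman, Transverse relaxation of phonons and kinetic phenomena in helium II at low temperatures, Sov. Phys. JETP 42 (1975), 628.

\bibitem{KKNN} K. V. Kolluru, G. Krstulovic, A. C. Newell and S. Nazarenko, Wave kinetics and thermalization in Kadomtsev--Petviashvili-I system, arXiv:2607.06119.

\bibitem{Maris} H. J. Maris, Phonon-phonon interactions in liquid helium, Rev. Mod. Phys. 49 (1977), 341.

\bibitem{ZS} V. E. Zakharov and E. I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D 1 (1980), 192--202.

\end{thebibliography}

\section{Appendix}

\subsection{Two standard models}

For the Bose gas, $\omega=|k|\sqrt{1+|k|^{2}}$ is strictly convex in $|k|$, and
\[
\kappa(u)^{2}=\tfrac12\big(\sqrt{1+4u^{2}}-1\big),\qquad\kappa(u)=u-\tfrac12u^{3}+\tfrac78u^{5}+\cdots.
\]
Thus $a=1/2$, $\chi=4/5$ and $j(u)=(1+4u^{2})^{-1/2}$. Let $S(u)=\kappa(u)^{2}/u=u-u^{3}+\cdots$ be the structure factor. Up to a constant, which fixes the unit of time, the squared Bogoliubov amplitude is, cf. \cite{Gi},
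\[
A=\frac{(3+\Theta)^{2}}{36}\,S(u)S(v)S(u+v),\qquad\Theta=\frac{S(u)+S(v)-S(u+v)}{S(u)S(v)S(u+v)}.
\]
The function $S$ is the inverse of $s\mapsto s/(1-s^{2})$. So it is increasing and concave, and $S(u)\asymp u/(1+u)$. The numerator of $\Theta$ lies between $0$ and $\min\{S(u),S(v)\}$. Near the origin $\Theta$ is even and analytic, with $\Theta(0,0)=3$. Hence $\Theta$ is nonnegative and bounded, and $A\asymp S(u)S(v)S(u+v)$.

For the acoustic model \cite{CKN,GKLN}, $\omega=|k|+|k|^{3}$ and $A=|k||k_{1}||k_{2}|$. Here $\kappa(u)=u-u^{3}+3u^{5}+\cdots$, so $a=1$ and $\chi=27/10$.

For both models we claim that
\begin{equation}
|k_{1}\times k_{2}|\asymp\kappa(u)\kappa(v)\min\{1,u+v\}. \label{area}
\end{equation}
Near the origin this follows from Lemma \ref{Lang}. Let $u\leq v$ and $v\geq v_{0}>0$. The ratio $\kappa'(\max\{2t,v_{0}\})/\kappa'(t)$ is continuous and less than $1$ on $[0,\infty)$. Its limit at infinity is $2^{-1/2}$ for the first model and $2^{-2/3}$ for the second. So it is at most some $c<1$, and
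\[
(1-c)\kappa(u)\leq\int_{0}^{u}\big(\kappa'(t)-\kappa'(t+v)\big)dt=\kappa(u)+\kappa(v)-\kappa(u+v)\leq\kappa(u).
\]
The other three factors in Heron's formula are comparable to $\kappa(v)$, $\kappa(u)$ and $\kappa(v)$. This proves (\ref{area}).

For the Bose gas, $\kappa(u)/u\asymp\kappa'(u)\asymp(1+u)^{-1/2}$, and the first part of (\ref{A2}) follows with $\gamma_{1}=-3/2$, $\gamma_{2}=-1$. For the acoustic model, $\kappa(u)/u\asymp\kappa'(u)\asymp(1+u)^{-2/3}$, and it follows with $\gamma_{1}=-4/3$, $\gamma_{2}=-1$. In both cases Lemma \ref{Lang} shows that $\rho$ is even and analytic near the origin, with $\rho_{0}=1/\sigma$. This gives the second part.

\subsection{The integral $J$}

Put $(x_{1},x_{2},x_{3})=(x,y,-x-y)$. Then
\[
\Pi^{2}=\prod_{l}x_{l}^{2}\prod_{l<l'}(x_{l}-x_{l'})^{2}.
\]
The integrand in (\ref{J}) is invariant under permutations and a common change of sign of the $x_{l}$. Hence $6J$ is its integral over $\mathbb{R}^{2}$. Write $\delta(x_{1}+x_{2}+x_{3})$ as a Fourier integral and expand the squared Vandermonde determinant (Andr\'eief's identity). This gives
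\[
J=\frac{1}{2\pi}\int_{\mathbb{R}}\det\Big(\int_{\mathbb{R}}x^{l+l'+2}G(x)e^{itx}dx\Big)_{l,l'=0}^{2}dt.
\]
Since $\int_{\mathbb{R}}G(x)e^{itx}dx=\pi^{2}F(\pi t)$ with $F=\cosh^{-2}$, we get
\[
J=\frac{\pi^{16}}{2}\int_{\mathbb{R}}\det\big(F^{(l+l'+2)}(t)\big)_{l,l'=0}^{2}\,dt.
\]
From $(F')^{2}=4F^{2}(1-F)$ one finds
\begin{gather*}
F''=4F-6F^{2},\qquad F'''=(4-12F)F',\\
F^{(4)}=16F-120F^{2}+120F^{3},\qquad F^{(5)}=(16-240F+360F^{2})F',\\
F^{(6)}=64F-2016F^{2}+6720F^{3}-5040F^{4}.
\end{gather*}
The determinant is therefore $2304F^{6}(15F^{3}-45F^{2}+56F-24)$. Finally, $\int F^{6}=512/693$ and $\int F^{l+1}=\frac{2l}{2l+1}\int F^{l}$. Hence
\[
J=\frac{\pi^{16}}{2}\cdot2304\cdot\frac{512}{693}\cdot\frac{240}{221}=\frac{15\cdot2^{20}\pi^{16}}{17017}.
\]

\end{document}
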